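# Calculation of Densities of States and Spectral Functions without Ringing by Local Maximum Entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm that turns $M$ Chebyshev moments into one positive spectrum obeying the moment sum rules. It resolves isolated states to width $e^{-cM}$, and its pointwise error is $e^{-cM}$ inside every fixed interval where the true spectrum is analytic. It departs from a default model only where the data force a departure nearby. The price is that the last few moments are not fitted. We prove that this price is necessary: order $\ln M$ moments must be released to obtain the optimal local convergence rate, and that many suffice. We also prove that ordinary maximum entropy converts entropy change anywhere in the spectrum into ringing in every band. A single isolated state prevents it from converging uniformly on any interval of a band.

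## I. Introduction

Spectra of large sparse Hamiltonians are commonly inferred from Chebyshev moments. Generating the moments tends to dominate the cost, so one wants to recover as much as possible from a given number $M$ of them. This is difficult because physical spectra mix smooth bands with gaps, Van Hove singularities and isolated states.

The *maximum entropy method* [1,2] returns the positive spectrum that fits the moments and is closest to a default model. Silver and Röder [3] made it practical for about a thousand Chebyshev moments. They fit damped moments, aiming at a kernel polynomial expansion $K$ times longer than the data, and found empirically that $K$ between 4 and 10 is attainable. They also identified two drawbacks: the resolution is unknown, and the solution can ring in smooth regions. The convergence theorems known to us give weak or integrated convergence, or assume a density that is smooth everywhere [4,5]. Singular measures are a recognized difficulty [6], and the method remains in use in much the same form [7].

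The *kernel polynomial method* [8] is linear and positive, with error of order $M^{-2}$ at smooth points. High-order filters [9–11] improve this to any power of $1/M$, or to $e^{-cM}$. They lose positivity, and they still spread an isolated state over a width $1/M$.

*Quadrature and moment matching methods* [12,13] are positive and attain the optimal Wasserstein error $O(1/M)$. Their output is a sum of $\delta$-functions. Broadening or interpolating it [14] gives a density, but spoils the fit to the moments.

| Method | Positive | Error at analytic points | Width of an isolated state |
|---|---|---|---|
| Kernel polynomial | yes | $M^{-2}$ | $M^{-1}$ |
| High-order filter | no | $e^{-cM}$ | $M^{-1}$ |
| Gauss quadrature | yes | no density | $e^{-cM}$ |
| Target spectrum of Ref. [3] | yes | $(KM)^{-2}$ | $(KM)^{-1}$ |
| Ordinary maximum entropy | yes | need not tend to zero (Sec. V) | $e^{-cM}$ |
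| This paper | yes | $e^{-cM}$ | $e^{-cM}$ |

To our knowledge no earlier moment-fitting method has the properties in the last row. Our results are as follows.

- **No artifacts.** At each energy, the output is as close to the default model as any spectrum consistent with the data can be in a neighborhood of that energy, up to an exponentially small term (Theorem 1).
- **Optimal local accuracy.** The error is $O(M^{-s})$ where the spectrum has $s$ derivatives and $O(e^{-cM})$ where it is analytic, whatever it does elsewhere (Theorem 2). High resolution is retained (Theorem 3), and there is a version in closed form (Theorem 4).
- **Necessity.** Ordinary maximum entropy rings in every band (Theorem 5). Every method that fits all the moments, including that of Ref. [3], loses at least half the order of convergence in the worst case (Theorem 6).

Several ingredients are old. Our filter follows Mhaskar and Prestin [10], and our window is Dolph's [15]. Theorem 3 is a classical type of consequence of positivity. Partitions of unity have been used to join density estimators [16]; what matters here is that a polynomial partition preserves moments. Theorem 5 is similar in spirit to Kadec's theorem that the error of best polynomial approximation oscillates everywhere [17].

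Section II describes the data and Section III the kernels. Section IV gives the algorithm and its guarantees. Section V proves the lower bounds, Section VI treats an example, and Section VII concludes.

## II. Chebyshev Moment Data

Scale the Hamiltonian so that its spectrum lies in $[-1,1]$, and put $x=\cos\phi$. A density of states, or a normalized spectral function, becomes an even probability measure $D$ on the circle, with moments
$$\mu_m=\int\cos(m\phi)\,dD .$$
We write $\langle u\rangle=\int_{-\pi}^{\pi}u\,d\phi/2\pi$ and take densities relative to $d\phi/2\pi$. The real trigonometric polynomials of degree at most $n$ form the space $\mathcal T_n$. Distances are measured on the circle, and bounds on measurable functions hold almost everywhere. The constants $C$ and $c$ are positive and independent of $M$ and $\eta$.

Like Silver and Röder, we aim at a slightly broadened spectrum. Our broadening is Lorentzian, and its width $0<\eta\le1$ may be exponentially small:
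$$D_\eta=P_\eta*D,\qquad P_\eta(\phi)=\sum_m e^{-\eta|m|}e^{im\phi}=\frac{\sinh\eta}{\cosh\eta-\cos\phi}.$$
Since $\tanh(\eta/2)\le P_\eta\le\coth(\eta/2)$, we have $0.46\,\eta\le D_\eta\le 2.2/\eta$.

The data are $\hat\mu_0=1,\hat\mu_1,\dots,\hat\mu_M$. We allow errors $|\hat\mu_m-\mu_m|\le\eta/(10M)$. A function $h$ *fits the data to order $M'$* if
$$\langle h\,e^{im\phi}\rangle=e^{-\eta|m|}\hat\mu_{|m|}\qquad(|m|\le M').$$
It is *admissible* if it fits to order $M$ and $\eta/4\le h\le4/\eta$. One admissible function is
$$h_*=D_\eta+2\sum_{m=1}^Me^{-\eta m}(\hat\mu_m-\mu_m)\cos m\phi,\qquad |h_*-D_\eta|\le\eta/5. \tag{1}$$

Moments are generated by the usual recursion. Normalized stochastic estimates are the exact moments of the spectral measure of the random vectors. Our results then apply with that measure as $D$, and the sampling error is additional.

## III. The Kernel Polynomials

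We need a filter to supply a default model, and windows to join local solutions.

### A. The filter

Fix $0<\lambda\le1/6$ and let $\kappa=\lfloor\lambda M\rfloor\ge1$. With the Fejér kernels $F_N=\sum_m(1-|m|/N)_+e^{im\phi}$, define
$$V(\phi)=\frac{(M-\kappa)F_{M-\kappa}(\phi)-(M-2\kappa)F_{M-2\kappa}(\phi)}{\kappa}\,\cos^{2\kappa}\frac\phi2 .$$
The first factor has Fourier coefficients in $[0,1]$. They equal one for $|m|\le M-2\kappa$ and vanish for $|m|\ge M-\kappa$. The second factor has degree $\kappa$ and equals one at $\phi=0$. Hence $V\in\mathcal T_M$, and $V*q=q$ for $q\in\mathcal T_{M-3\kappa}$. Also
$$\langle|V|\rangle\le 2M/\kappa,\qquad |V(\phi)|\le2Me^{-\kappa\phi^2/4}\quad(|\phi|\le\pi). \tag{2}$$

The filtered spectrum $g=V*h_*$ can be computed from the data. It fits them to order $M-3\kappa$ and satisfies $|g|\le2M$, but it may be negative.

**Lemma 1.** *Suppose that on the arc $|\phi-\phi_0|\le\rho\le1$ the measure $D$ has a $C^s$ density, where $s\ge2$ is an integer. Then*
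$$|h_*-D|\le C\eta,\qquad |g-D|\le C(\eta+E_M)\qquad(|\phi-\phi_0|\le\rho/2),$$
*with $E_M=M^{-s}$. If the density is bounded and analytic in a complex neighborhood of the arc, one may take $E_M=e^{-cM}$. The constants depend only on $\lambda$, $\rho$ and these local hypotheses.*

*Proof.* The kernel $P_\eta$ is even, has mean one, and obeys $P_\eta(\psi)\le C\eta/\psi^2$. Second differences of $D$ on the arc are $O(\psi^2)$. With Eq. (1), this gives $|h_*-D|\le C\eta$ for $|\phi-\phi_0|\le3\rho/4$.

Let $q\in\mathcal T_{M-3\kappa}$ satisfy $|q-D|\le E$ on that smaller arc and $|q|\le B$ everywhere. Write $g-D=V*(h_*-q)+(q-D)$ and split the convolution at distance $\rho/4$. By Eq. (2), for $|\phi-\phi_0|\le\rho/2$,
$$|g-D|\le \frac{2M}{\kappa}(E+C\eta)+2Me^{-\kappa\rho^2/64}(1+B)+E .$$

In the $C^s$ case, multiply $D$ by a smooth cutoff and apply Jackson's theorem [18]. This gives $E\le CM^{-s}$ and $B\le C$.

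In the analytic case, $D$ is an analytic function of $\sin(\phi-\phi_0)$ near $[-\sin\rho,\sin\rho]$. Truncating its Chebyshev series on that interval at degree $\ell$ gives $E\le Ce^{-c_1\ell}$ and $B\le Ce^{c_2\ell}$. Take $\ell=\lfloor c_3M\rfloor$, with $c_3\le1/2$ and $c_2c_3\le\lambda\rho^2/128$. ∎

### B. The windows

For an integer $n\ge1$ and $0<d<\pi$, let
$$w_{n,d}(\phi)=T_n\!\left(\frac{\cos(\phi/2)}{\cos(d/2)}\right)^{2}.$$
This is a polynomial of degree $n$ in $\cos^2(\phi/2)$, so $w=w_{n,d}$ lies in $\mathcal T_n$. Since $\operatorname{arccosh}(\sec t)\ge t$,
$$0\le w\le w(0),\qquad w(0)\ge e^{nd}/4,\qquad w(\phi)\le1\quad(d\le|\phi|\le\pi). \tag{3}$$

Put $y_j=2\pi j/(n+1)$ for $0\le j\le n$, and let $I_j$ be the closed arc of radius $d$ about $y_j$. The functions
$$\chi_j(\phi)=\frac{w(\phi-y_j)}{(n+1)\langle w\rangle}$$
are nonnegative members of $\mathcal T_n$. They sum to one, because $n+1$ equally spaced points average $\mathcal T_n$ exactly. Every nonnegative $w\in\mathcal T_n$ obeys Fejér's bound $w(0)\le(n+1)\langle w\rangle$. Therefore
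$$\sum_{j:\ \phi\notin I_j}\chi_j(\phi)\le\frac1{\langle w\rangle}\le\beta\equiv4(n+1)e^{-nd}. \tag{4}$$

**Lemma 2.** *If $h_0,\dots,h_n$ each fit the data to order $M'$, where $n\le M'\le M$, then $\sum_j\chi_jh_j$ fits them to order $M'-n$.*

*Proof.* For $|m|\le M'-n$, the polynomial $\chi_je^{im\phi}$ has degree at most $M'$. Thus $\langle\chi_jh_je^{im\phi}\rangle=\langle\chi_jh_*e^{im\phi}\rangle$. Sum over $j$. ∎

Different solutions can therefore be used at different energies, at the cost of $n$ moments.

## IV. The Local Maximum Entropy Algorithm

The default model $D_0$ may be any even function with $\eta/4\le D_0\le4/\eta$, so it can carry prior knowledge. The *standard* default is $g$ clipped to this range. Choose $n<M$ and $d$, and set
$$\tau=4\beta/\eta=16(n+1)e^{-nd}/\eta .$$
The algorithm has three steps.

1. For each window, find the smallest departure from the default that the data permit:
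$$t_j=\min_{h\ \text{admissible}}\ \sup_{I_j}|h-D_0| .$$
This is a linear program.

2. Form the envelope $\Delta(\phi)=\tau+\max\{t_j:\phi\in I_j\}$, where an empty maximum is zero.

3. Maximize the entropy
$$S(f)=\langle f-D_0-f\ln(f/D_0)\rangle$$
over the set $\mathcal C$ of functions that fit the data to order $M-n$ and satisfy $\eta/4\le f\le4/\eta$ and $|f-D_0|\le\Delta$.

Step 3 is the usual maximum entropy problem with pointwise bounds added and $n$ moment constraints removed. The main point is that it is always feasible.

**Theorem 1.** *The algorithm has a unique output $f$. It is an even positive probability density that fits the data to order $M-n$. For every admissible $h$,*
$$|f(\phi)-D_0(\phi)|\le\tau+\sup_{|\psi-\phi|\le2d}|h(\psi)-D_0(\psi)| . \tag{5}$$

*Proof.* The admissible set contains $h_*$ and is weak-\* compact in $L^\infty$. The objective in step 1 is weak-\* lower semicontinuous, so a minimizer $h_j$ exists.

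Let $F=\sum_j\chi_jh_j$. It lies between $\eta/4$ and $4/\eta$ by convexity, and it fits to order $M-n$ by Lemma 2. Separate the windows that contain $\phi$ from the others. By Eq. (4),
$$|F-D_0|(\phi)\le\sum_j\chi_j|h_j-D_0|(\phi)\le\max\{t_j:\phi\in I_j\}+4\beta/\eta=\Delta(\phi).$$
Hence $F\in\mathcal C$.

The set $\mathcal C$ is closed, bounded and convex in $L^2$, and $S$ is continuous and strictly concave on it. So there is a unique maximizer. It is even because the problem is invariant under $\phi\to-\phi$.

Finally, if $\phi\in I_j$, then $I_j$ lies within distance $2d$ of $\phi$. Thus $t_j$ is at most the supremum in Eq. (5), for every admissible $h$. ∎

Equation (5) excludes artifacts. Suppose the output differs from the default by more than $\tau+t$ at some energy. Then *every* admissible spectrum differs from the default by more than $t$ within distance $2d$. The bounds below hold for all members of $\mathcal C$; the entropy only selects among them.

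**Theorem 2.** *Use the standard default. Under the hypotheses of Lemma 1, with $\rho\ge8d$,*
$$|f-D|\le C(\eta+E_M)+\tau\qquad(|\phi-\phi_0|\le\rho/4).$$
*In particular, for fixed $d$ and large $M$:*

*(a) If $n=\lceil(2s+1)d^{-1}\ln M\rceil$ and $\eta=M^{-s}$, the error is $O(M^{-s})$ on every such $C^s$ arc.*

*(b) If $n=\lfloor\lambda M\rfloor$ and $\eta=e^{-nd/2}$, the error is $O(M^{-s})$ on $C^s$ arcs for all $s\ge2$ at once. It is $O(e^{-cM})$ on analytic arcs.*

*Proof.* Since $h_*$ lies in the clipping range, $|D_0-h_*|\le|g-h_*|$. By Lemma 1, this is at most $C(\eta+E_M)$ within $\rho/2$ of $\phi_0$. Apply Eq. (5) with $h=h_*$, and use $|h_*-D|\le C\eta$. In case (a), $\tau\le16M^{-s}$. In case (b), $\tau=16(n+1)\eta$. ∎

The algorithm is not told where the smooth arcs are. The rates are optimal, up to the value of $c$, because the spectra $1\pm\epsilon\cos((M+1)\phi)$ have identical data. They are uniformly $C^s$ for $\epsilon=M^{-s}$, and uniformly analytic in a strip for $\epsilon=e^{-cM}$.

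Next we check that the resolution of maximum entropy survives.

**Theorem 3.** *Let a probability density $f$ fit the data to order $M'$, where $2\le M'\le M$.*

*(a) For every spectrum $D$ and every function $u$ with Lipschitz constant one,*
$$\Big|\langle uf\rangle-\int u\,dD\Big|\le\frac{\pi}{M'+1}+C\eta\ln\frac2\eta .$$

*(b) Suppose $D$ has an atom of weight $a$ at $\phi_0$ and no other weight at distance less than $\rho<\pi$. Put*
$$r=\big(e^{-(M'-1)\rho}+\eta M'^2\big)^{1/4}.$$
*Then the weight of $f$ within distance $r$ of $\phi_0$ is $a+O(M'^2r^2)$. This part also holds for exact undamped data, $\eta=0$.*

*Proof.* (a) By Favard's theorem [18], $u$ is uniformly within $\pi/(2M'+2)$ of a member of $\mathcal T_{M'}$. The probability densities $f$ and $h_*$ integrate that polynomial equally. Replacing $h_*$ by $D$ costs $O(\eta)+\langle|\psi|P_\eta(\psi)\rangle=O(\eta\ln(2/\eta))$.

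(b) We may assume $r\le1$. Let $\psi=\phi-\phi_0$ and $u=w_{M'-1,\rho}(\psi)/w_{M'-1,\rho}(0)$. For $q\in\mathcal T_{M'}$ with $|q|\le2$, comparing Fourier coefficients gives $|\langle qf\rangle-\int q\,dD|\le5\eta M'^2$. Applying this to $u$ and to $(1-\cos\psi)u$, and using Eq. (3), gives
$$\langle uf\rangle=a+O(r^4),\qquad\langle(1-\cos\psi)\,uf\rangle=O(r^4).$$
The second relation shows that $|\psi|>r$ contributes $O(r^2)$ to the first. On $|\psi|\le r$, Bernstein's inequality $|u''|\le M'^2$ gives $1-M'^2r^2/2\le u\le1$. ∎

With choice (b) of Theorem 2, both $r$ and the error in the weight are $O(e^{-cM})$.

The three steps can be run on the pixel grid of Ref. [3]. For exact data, replace $D_\eta$ by the kernel polynomial approximation of order $L\ge M$, and replace $e^{-\eta m}$ by its damping factors. Use the bounds $0\le h\le L+1$, a default with $0<D_0\le L+1$, and a symmetric uniform grid of more than $L+M$ points. The proof of Theorem 1 is unchanged, with $\tau=(L+1)\beta$, and all the programs are finite.

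Exponentially narrow peaks would need an exponentially fine grid. The following version needs neither a grid nor any optimization.

Let $\nu$ be any admissible function. For exact data and odd $M$, one may take the Gauss quadrature rule with at most $(M+1)/2$ nodes, broadened by $P_\eta$. Call a window *regular* if $g\ge0$ on $I_j$, and define
$$\tilde f=\chi g+(1-\chi)\nu,\qquad \chi=\sum_{j\ \text{regular}}\chi_j . \tag{6}$$

**Theorem 4.** *Suppose $\beta\le\eta/(16M)$ and $3\kappa+n\le M$. Then $\tilde f$ is a probability density that fits the data to order $M-3\kappa-n$. If $g\ge0$ within distance $2d$ of $\phi$, then*
$$|\tilde f(\phi)-g(\phi)|\le\tau+\eta/8 .$$

*Proof.* The fit follows from Lemma 2. Where $g\ge0$, clearly $\tilde f\ge0$. Where $g(\phi)<0$, no window containing $\phi$ is regular. Then $\chi(\phi)\le\beta$, and
$$\tilde f(\phi)\ge(1-\beta)\eta/4-2M\beta>0 .$$
If $g\ge0$ within $2d$ of $\phi$, every window containing $\phi$ is regular. Then $1-\chi(\phi)\le\beta$, so $|\tilde f-g|\le\beta(4/\eta+2M)$. ∎

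Both parameter choices in Theorem 2 meet these hypotheses for large $M$. Where the density is positive, Lemma 1 makes $g$ positive for large $M$. So $\tilde f$ attains the rates of Theorem 2 inside the bands, and Theorem 3 also applies to it.

Theorem 4 assumes no smoothness, so it covers finite systems and stochastic data. Wherever $g$ is locally nonnegative, the resolution function of $\tilde f$ is the known kernel $V*P_\eta$, up to the stated error.

## V. Ringing of Complete Fits

We now show that both changes to maximum entropy were needed. The data in this section are exact.

### A. Ordinary maximum entropy

Let $D$ have infinite support. Fix an even default density $D_0$ that is bounded above and below by positive constants. The maximum entropy solution for the undamped moments $\mu_0,\dots,\mu_k$ exists [1,4] and has the form
$$f_k=D_0\,e^{R_k(x)},\qquad \deg R_k\le k .$$
Its entropy is $S_k=-\langle f_kR_k\rangle$. We regard even functions of $\phi$ as functions of $x=\cos\phi$.

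**Theorem 5.** *Let $I\subset(-1,1)$ be a closed interval of length $|I|$, and let $k\ge k_0(I)$. If $f_k\ge b$ and $f_{k-1}\ge b$ on $I$, then*
$$\int_I(\ln f_k-\ln f_{k-1})^2\,dx\ \ge\ \gamma\,b\,|I|^6\,(S_{k-1}-S_k),\qquad\gamma=2^{-16}\pi^{-3}. \tag{7}$$

The left side involves only $I$. The entropy change on the right may come from any part of the spectrum.

*Proof.* Put $Q=R_k-R_{k-1}$ and
$$\sigma=\int_0^1f_k^{\,t}f_{k-1}^{\,1-t}\,dt .$$
Then $f_k-f_{k-1}=Q\sigma$, $\langle\sigma\rangle\le1$, and $\sigma\ge b$ on $I$.

The two solutions share their moments up to order $k-1$. So $Q$ is orthogonal to all polynomials of degree less than $k$ in the weight $\sigma$. If $p_0,p_1,\dots$ are the orthonormal polynomials of this weight, then $Q=Ap_k$, where
$$A^2=\langle Qf_k\rangle-\langle Qf_{k-1}\rangle\ge S_{k-1}-S_k . \tag{8}$$
Here $\langle Qf_k\rangle=S_{k-1}-S_k$ by the shared moments, and $-\langle Qf_{k-1}\rangle$ is a nonnegative relative entropy.

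It remains to show that $p_k$ cannot be small on $I$. We bound $\mathcal K=\sum_{j<k}p_j^2$ from below and above.

For the lower bound, every polynomial $q$ of degree less than $k$ satisfies $q(x)^2\le\mathcal K(x)\langle q^2\sigma\rangle$. Apply this to
$$q(t)=Z(x,t)=1+2\sum_{j=1}^{k-1}T_j(x)T_j(t),$$
divide by $\mathcal K(x)$, and average over $x$. The average of $Z(x,t)^2$ over $x$ is $Z(t,t)\le2k$. Therefore $\langle Z(x,x)^2/\mathcal K(x)\rangle\le2k$. On $I$, for $k\ge k_0(I)$,
$$Z(x,x)=k-\frac12+\frac{\sin(2k-1)\phi}{2\sin\phi}\ge\frac k2 .$$
Since $\int_IF\,dx\le\pi\langle F\rangle$ for $F\ge0$, we obtain $\int_Idx/\mathcal K\le8\pi/k$.

Write $I=[x_1,x_2]$ and $v=\sqrt{(x-x_1)(x_2-x)}$. On the middle half of $I$ we have $v\ge|I|/4$. The Cauchy–Schwarz inequality now gives
$$\int_Iv\mathcal K\,dx\ge\frac{\big(\int_I\sqrt v\,dx\big)^2}{\int_Idx/\mathcal K}\ge\frac{k|I|^3}{128\pi}. \tag{9}$$

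For the upper bound, use the Christoffel–Darboux formula [19],
$$\mathcal K=a_k(p_k'p_{k-1}-p_{k-1}'p_k),\qquad |a_k|=|\langle xp_kp_{k-1}\sigma\rangle|\le1 .$$
Let $\|\cdot\|$ be the norm of $L^2(I,dx)$. Expansion in Legendre polynomials shows that $\|vq'\|^2\le j(j+1)\|q\|^2$ when $\deg q\le j$. Hence
$$\int_Iv\mathcal K\,dx\le2k\,\|p_k\|\,\|p_{k-1}\| .$$
Also $\|p_{k-1}\|^2\le\pi/b$, because $\sigma\ge b$ on $I$. With Eq. (9), this gives $\|p_k\|^2\ge\gamma b|I|^6$. Equation (8) completes the proof. ∎

**Corollary.** *Let $D$ have a density at least $2b>0$ on $I$, and put $e_k=\sup_I|f_k-D|$.*

*(a) If $D$ has an isolated atom as in Theorem 3(b), then*
$$\limsup_k e_k\ge\min\Big\{b,\ \tfrac14\sqrt{\gamma b^3|I|^5a\rho}\Big\}>0 .$$

*(b) If $D$ has any singular part, then $\sum_ke_k^2=\infty$.*

*(c) If $e_k$ decays faster than every power of $k$, then $D/D_0$ is $C^\infty$ on every closed interval $I'$ where $D$ is bounded below by a positive constant.*

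*Proof.* In each case we may assume $e_k\le b$ for large $k$. Equation (7) then gives
$$(e_k+e_{k-1})^2\ge\gamma b^3|I|^5(S_{k-1}-S_k). \tag{10}$$

(a) By Theorem 3(b), $f_k$ has weight $a+o(1)$ on an arc of radius $r_k=e^{-(k-1)\rho/4}$. Relative entropy does not increase when the circle is reduced to that arc and its complement. Thus
$$-S_k\ge(a+o(1))\ln(1/r_k)-C .$$
It follows that $\limsup_k(S_{k-1}-S_k)\ge a\rho/4$. Insert this in Eq. (10).

(b) If $\sum e_k^2<\infty$, Eq. (10) bounds $-S_k$. The $f_k$ are then uniformly integrable, so their weak limit $D$ is absolutely continuous.

(c) Pinsker's inequality gives $\langle|f_k-f_{k-1}|\rangle^2\le2(S_{k-1}-S_k)$. By Eq. (10), $f_k\to D$ in $L^1$ faster than every power of $k$. Therefore, for each $p$, we have $|R_k-R_{k-1}|\le Ck^{-p}$ on $I'$ outside a set of length $O(k^{-2})$.

By Remez's inequality [20], discarding such a set changes the maximum of a polynomial of degree $k$ by a bounded factor. Markov's inequality [20] bounds its $j$th derivative by $Ck^{2j}$ times that maximum. Hence $R_k$ converges in $C^\infty(I')$. ∎

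Thus one isolated state makes maximum entropy ring in every band, with an amplitude that does not tend to zero. For a smooth default, one Van Hove singularity inside a band rules out faster than algebraic convergence in every band.

### B. Arbitrary methods

Changing the entropy, the default or the damping cannot remove the problem. The following bound assumes only that one high moment is roughly fitted.

**Theorem 6.** *Fix an integer $s\ge2$ and $0<\rho\le\pi/16$. Let $M$ be large and*
$$0\le n\le\frac{s\ln M}{200\rho}.$$
*Consider any rule that maps $\mu_0,\dots,\mu_M$ to an integrable function $f$ with*
$$|\langle f\cos((M-n)\phi)\rangle|\ge|\mu_{M-n}|/2 .$$
*Then there are a spectrum $1/2\le D\le3/2$ and a point $y$ such that $D$ has $C^s$ norm at most $C(s,\rho)$ on $|\phi-y|\le\rho$, and*
$$\sup_{|\phi-y|\le\rho/4}|f-D|\ge M^{-s/2}.$$

*Proof.* We construct spectra $D_y$, one for each $y$, that have the same data and are each almost flat near $y$.

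Put $\theta=M^{-s}$ and $\Lambda=s\ln M$. Let $E$ be the union of the arcs of radius $2\rho$ about $\pm y$, and let $\omega(z)$ be its harmonic measure in the unit disk. Let $U$ be the analytic function with $|U|=e^{-\Lambda\omega}$ and $U(0)>0$. Its Taylor coefficients are real. Its boundary modulus is $\theta$ on $E$ and one elsewhere.

Let $p$ be the Taylor polynomial of $1/U$ of degree $n$. On the circle $|z|=e^{-t}$,
$$\omega\le\frac{4\rho}{\pi}\coth\frac t2\le\frac{4\rho}{\pi}\Big(1+\frac2t\Big).$$
Cauchy's estimate with $t=22\rho$ gives
$$\max_{|z|=1}|p|\le(n+1)\exp\Big(22\rho n+\frac\Lambda4+\frac{4\Lambda}{11\pi}\Big)\le(n+1)\,\theta^{-0.48}.$$

Set $\epsilon=\theta^{0.48}/(n+1)$, and define
$$G(z)=\epsilon z^{M-n}p(z)U(z),\qquad D_y(\phi)=1+\tfrac12\operatorname{Re}G(e^{i\phi}).$$
Then $D_y$ is even, $1/2\le D_y\le3/2$, and $|D_y-1|\le\theta/2$ on $E$. Since $G=\epsilon z^{M-n}+O(z^{M+1})$, the data do not depend on $y$. They are $\mu_0=1$, $\mu_{M-n}=\epsilon/4$, and zero otherwise.

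To check smoothness, note that $U$ continues across the interior of $E$ by reflection, $U(z)=\theta^2/\overline{U(1/\bar z)}$. Consider points within $1/M$ of the arc $|\phi-y|\le\rho$. At those inside the disk, $1-\omega\le C/M$, so $\theta\le|U|\le2\theta$ for large $M$. At those outside, reflection gives $|U|\le\theta$.

The polynomial $\epsilon z^{M-n}p$ has degree at most $M$ and is bounded by one on the circle. It is therefore bounded by $e$ at all these points, and $|G|\le C\theta$ there. Cauchy's estimate bounds the derivatives of $D_y$ of order $1\le j\le s$ by $C\theta M^j\le C$.

The rule returns the same $f$ for all $y$, and $|\langle(f-1)\cos((M-n)\phi)\rangle|\ge\epsilon/8$. Hence $|f-1|\ge\epsilon/8$ on a set of positive measure. Choose $y$ so that a part of this set of positive measure lies within $\rho/4$ of $y$. On that part,
$$|f-D_y|\ge\epsilon/8-\theta/2\ge\theta^{1/2}$$
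for large $M$. ∎

Theorem 6 with $n=0$ covers a converged fit by the algorithm of Ref. [3], because its damping factor for the last moment exceeds $1/2$ when $K\ge4$.

Theorem 2(a) with $d=\rho/8$ attains error $O(M^{-s})$ on the same class after releasing $\lceil8(2s+1)\rho^{-1}\ln M\rceil$ moments. The number of moments that must be released is therefore of exact order $s\rho^{-1}\ln M$.

## VI. An Example

Consider an infinite chain with hopping $1/2$ and one impurity of energy $3/4$. The Green's function at the impurity is $(\sqrt{E^2-1}-3/4)^{-1}$. Its spectral function consists of a band and a bound state:
$$A(E)=\frac1\pi\,\frac{\sqrt{1-E^2}}{25/16-E^2}\,\mathbf 1_{|E|<1}+\frac35\,\delta\!\left(E-\frac54\right).$$
Take $x=E/2$. A chain of $2M+1$ sites gives the first $M$ moments exactly.

We ask for one positive spectrum with two properties. Its error must be at most $\epsilon$ on a fixed interval inside the band. It must also place the weight $3/5$, to within $\epsilon$, in a window of width $\epsilon$ about the bound state.

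- A positive normalized polynomial of degree $L$ is bounded by $L+1$. The kernel polynomial method therefore needs $M\ge c/\epsilon$, and the target spectrum of Ref. [3] needs $KM\ge c/\epsilon$.
- Ordinary maximum entropy resolves the bound state. By part (a) of the Corollary, its error in the band does not tend to zero.
- Theorems 2(b) and 3 show that local maximum entropy meets both requirements with $M=O(\ln(1/\epsilon))$. So does the closed form (6), by Theorem 4.

## VII. Conclusion

Maximum entropy rings because fitting the highest moments couples all parts of the spectrum. Releasing a few of them allows local solutions to be joined without losing positivity or the remaining sum rules. The resulting spectrum has the local accuracy of a high-order filter and the resolution of Gauss quadrature, and it departs from the default only where the data require. The number of released moments is optimal up to a constant factor.

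The guarantees have limits. Pointwise accuracy is proved only at distances of several $d$ from singularities. Exponential accuracy requires exponentially accurate moments, since we assume that $\eta$ is at least $10M$ times their error. The constants have not been optimized, and we report no numerical tests.
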